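# Gelfand–Tsetlin modules of δ-functions: higher-dimensional supports, simplicity, and composition factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny and Křižka constructed Gelfand–Tsetlin modules over a semisimple Lie algebra as spaces of δ-functions on a root curve in the flag variety. We extend the construction to the Schubert cells of any reductive subalgebra of maximal rank, and give a necessary and sufficient condition for simplicity. For the original modules we determine all composition factors, for every root and every weight. For regular integral weights the answer is a closed formula in Kazhdan–Lusztig polynomials.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra, with roots $\Delta\supset\Delta^+\supset\Pi$, Weyl group $\mathcal W$ and Weyl vector $\rho$. For a root $\gamma$, let $\mathfrak s_\gamma$ be the span of the $\mathfrak{sl}_2$-triple $(e_\gamma,h_\gamma,f_\gamma)$. Unless stated otherwise, modules are $\mathfrak h$-semisimple, and Ext is computed in the category of such modules.

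Write $\mathcal O(\Psi)$ for category $\mathcal O$ relative to a positive system $\Psi$, and put $\mathcal O=\mathcal O(\Delta^+)$. The Verma module $M(\lambda)$ has simple quotient $L(\lambda)$. For $w\in\mathcal W$, let ${}^wM$ be the twist of $M$ by a lift of $w$, so that its weights are the $w$-translates of those of $M$.

A module is *$\gamma$-finite* if $e_\gamma$ and $f_\gamma$ act locally nilpotently. In that case ${}^{s_\gamma}M\cong M$. The module $L(\lambda)$ is $\gamma$-finite exactly when $\gamma$ lies in the span of $I_\lambda=\{\delta\in\Pi:\lambda(h_\delta)\in\mathbb Z_{\ge0}\}$.

With $M_{f_\gamma}$ the Ore localization, the *twisting functor* is
$$T_\gamma M=\operatorname{coker}(M\to M_{f_\gamma}).$$

Let $\mathcal A$ be the Weyl algebra on $x_\gamma,\partial_\gamma$ $(\gamma\in\Delta^+)$, and put $u=\sum x_\gamma f_\gamma$. As in [FK1], map $\mathfrak g$ to $\mathcal A$ by
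$$a\mapsto-\sum_{\gamma\in\Delta^+}\Big[\frac{\operatorname{ad}u\; e^{\operatorname{ad}u}}{e^{\operatorname{ad}u}-1}\,(e^{-\operatorname{ad}u}a)_{\bar{\mathfrak n}}\Big]_\gamma\partial_\gamma+(\lambda+2\rho)\big((e^{-\operatorname{ad}u}a)_{\mathfrak h}\big).$$
This is the action by twisted differential operators on the big cell $\bar N=\exp\bar{\mathfrak n}$ of the flag variety $X=G/B$. For $S\subset\Delta^+$ it makes
$$W(\lambda,S)=\mathbb C[x_\gamma\ (\gamma\in S),\ \partial_\gamma\ (\gamma\in\Delta^+\setminus S)]$$
a $\mathfrak g$-module, and $W(\lambda,\emptyset)=M(\lambda)$. The vector $1$ has weight $\lambda+\langle S\rangle$, where $\langle S\rangle=\sum_{\gamma\in S}\gamma$. The operators $x_\gamma$ and $\partial_\gamma$ have weights $\gamma$ and $-\gamma$.

### 1.2 Previous results

Let $\Gamma_\alpha$ be the algebra generated by $\mathfrak h$ and the Casimir element of $\mathfrak s_\alpha$. The main theorem of Futorny and Křižka [FK1] concerns the highest root $\theta$. It says that $W(\lambda,\{\theta\})$ is cyclic and is a direct sum of finite-dimensional generalized eigenspaces of $\Gamma_\theta$. They give a simplicity criterion for $\mathfrak{sl}_3$.

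In [FK2] they extend the construction to every positive root $\alpha$, by applying $T_\alpha$ to generalized Verma modules. They state there the expectation that these modules are generically simple. The paper [FK3] treats $T_\alpha$ of arbitrary highest weight modules.

The finer structure was known in the following situations.

* For a *simple* root $\alpha$, Andersen and Stroppel [AS] describe $T_\alpha L$ for the simple modules $L$ of the principal block. Their description is a form of the Kazhdan–Lusztig conjecture; compare Vogan [V].
* Penkov, Serganova and Zuckerman [PSZ] prove that the first derived Zuckerman functor of an $\mathfrak{sl}_2$-subalgebra is an equivalence between two truncated categories. Their modules must be locally finite over the parabolic defined by the $\mathfrak{sl}_2$-triple, and the minimal $\mathfrak{sl}_2$-type must be sufficiently large.
* In type A there are classifications of simple Gelfand–Tsetlin modules, by methods special to that type [FGR, KTWWY]. See also [GHN] for $\mathfrak{sl}_3$.

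### 1.3 Supports of any dimension

Let $\Phi\subset\Delta$ be a closed root subsystem, and put $\Phi^+=\Phi\cap\Delta^+$ and $\mathfrak k=\mathfrak h\oplus\bigoplus_{\gamma\in\Phi}\mathfrak g_\gamma$. Let $\Gamma$ be the commutative algebra generated by $\mathfrak h$ and the centre of $U(\mathfrak k)$. Call $S\subset\Phi^+$ an *inversion set* if
$$\Phi_S^+=(\Phi^+\setminus S)\cup(-S)$$
is a positive system of $\Phi$. Put $\Phi_0=\Delta\cap\mathbb Z(\Pi\cap\Phi)$.

Let $p$ and $q$ be the partition functions of $\Delta^+\setminus\Phi$ and $\Phi_S^+$. Let $\chi_\nu$ be the central character of the $\mathfrak k$-Verma module with highest weight $\nu$.

**Theorem A.** *Let $S$ be an inversion set of $\Phi$, and let $\lambda\in\mathfrak h^*$.*

1. *The module $W(\lambda,S)$ is cyclic, has finite length, and is a direct sum of finite-dimensional generalized eigenspaces of $\Gamma$. The one with weight $\eta$ and $\mathfrak k$-central character $\chi$ has dimension*
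$$\sum_{\nu:\ \chi_\nu=\chi}p(\lambda-\nu)\,q(\nu+\langle S\rangle-\eta).$$
2. *If $S\subset\Phi_0$, it lies in $\mathcal O(\Psi)$ for $\Psi=(\Delta^+\setminus S)\cup(-S)$. Otherwise all its nonzero weight spaces are infinite-dimensional.*
3. *It is simple if and only if the numbers $n_\gamma=(\lambda+\rho)(h_\gamma)$ satisfy*
$$n_\gamma\notin\mathbb Z_{>0}\ \ (\gamma\in\Delta^+\setminus S),\qquad n_\gamma\notin\mathbb Z_{<0}\ \ (\gamma\in S\cap\Phi_0),\qquad n_\gamma\notin\mathbb Z\ \ (\gamma\in S\setminus\Phi_0).$$

The main theorem of [FK1] is contained in the case $\Phi=\{\pm\theta\}$ of part 1. The case $\Phi=\Delta$ gives twisted Verma modules [AL]. For any non-simple positive root $\alpha$, part 3 says:

> $W(\lambda,\{\alpha\})$ is simple if and only if $M(\lambda)$ is simple and $\lambda(h_\alpha)\notin\mathbb Z$.

### 1.4 Composition factors

Fix $\alpha\in\Delta^+$ and put $t=s_\alpha$. Choose positive systems $\Psi_0=\Delta^+,\Psi_1,\dots,\Psi_m$ as follows. If $\alpha$ is not simple in $\Psi_{j-1}$, choose a simple root $\beta_j$ of $\Psi_{j-1}$ with $(\beta_j,\alpha)>0$, and put $\Psi_j=s_{\beta_j}\Psi_{j-1}$. The height of $\alpha$ drops at each step, so the process ends with $\alpha$ simple in $\Psi_m$.

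Let $L=L(\lambda)$ be a module that is not $\alpha$-finite, with $\lambda(h_\alpha)\in\mathbb Z$. Call $L$ *essential* if some $f_{\beta_j}$ acts injectively on it. In that case take the least such $j$, and put $\beta(L)=\beta_j$ and $\Psi(L)=\Psi_{j-1}$. Otherwise put $\Psi(L)=\Psi_m$. In both cases $L\in\mathcal O(\Psi(L))$. Define
$$E(L)=\bigoplus_A A^{\oplus\dim\operatorname{Ext}^1(A,L)},$$
where $A$ runs over the $\alpha$-finite simple objects of $\mathcal O(\Psi(L))$.

**Theorem B.** *Let $\lambda\in\mathfrak h^*$ be such that $L=L(\lambda)$ is not $\alpha$-finite. If $\lambda(h_\alpha)\notin\mathbb Z$, then $T_\alpha L$ is simple. If $\lambda(h_\alpha)\in\mathbb Z$, there is an exact sequence*
$$0\to Z(L)\to T_\alpha L\to{}^tL\to0,\tag{1}$$
*in which $Z(L)$ is the unique maximal submodule and is semisimple of finite length. Moreover:*

1. *If $L$ is not essential, then $Z(L)\cong E(L)$.*
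2. *If $L$ is essential, then $Z(L)=D(L)\oplus F(L)$ with $D(L)$ simple. Put $\beta=\beta(L)$. If $\lambda(h_\beta)\notin\mathbb Z$ and the simple highest weight module $T_\beta L$ is $\alpha$-finite, then $F(L)\cong T_\beta L$. In all other cases $F(L)\cong E(L)$.*
3. *The modules $D(L)$ are pairwise non-isomorphic.*

*If $M\in\mathcal O$ and $f_\alpha$ is injective on $M$, then $T_\alpha M$ has finite length, and*
$$[T_\alpha M]=\sum_{L\text{ not }\alpha\text{-finite}}[M:L]\,[T_\alpha L]\;-\sum_{L\ \alpha\text{-finite}}[M:L]\,[L].\tag{2}$$
*For every essential $L$ we have $[T_\alpha M:D(L)]=[M:L]$.*

This applies to $W(\lambda,\{\alpha\})=T_\alpha M(\lambda)$ and to all the modules of [FK2]. It expresses their composition factors through multiplicities and $\operatorname{Ext}^1$-groups in category $\mathcal O$, which Kazhdan–Lusztig theory supplies.

We will see that $Z(L)$ is the first derived Zuckerman module of $L$ for $\mathfrak s_\alpha$. For root subalgebras, Theorem B therefore decomposes that module without either restriction of [PSZ].

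For regular integral weights the result takes a closed form. Let $\lambda_0$ be regular, integral and antidominant, and put
$$L_x=L(x\cdot\lambda_0),\qquad I(x)=\{\delta\in\Pi:s_\delta x<x\}.$$
Let $P_{x,y}$ be the Kazhdan–Lusztig polynomials, $\mu(x,y)$ the symmetrized $\mu$-function, and $w_0$ the longest element. If $\operatorname{supp}\alpha\not\subset I(x)$, let $\alpha_x$ be the root of least height in $\mathcal W_{I(x)}\alpha$, and choose $u_x\in\mathcal W_{I(x)}$ with $u_x\alpha_x=\alpha$.

**Theorem C.** *For every $w\in\mathcal W$,*
$$[W(w\cdot\lambda_0,\{\alpha\})]=\sum_{x\le w}P_{w_0w,w_0x}(1)\,c_x.$$
*Here $c_x=-[L_x]$ if $\operatorname{supp}\alpha\subset I(x)$, and otherwise*
$$c_x=[{}^tL_x]+[D_x]+\sum_{y:\ \operatorname{supp}\alpha_x\subset I(y)}\mu(x,y)\,[{}^{u_x}L_y].$$
*If $\alpha_x$ is simple, then $D_x=0$. The remaining $D_x$ are pairwise non-isomorphic simple modules, each with an infinite-dimensional weight space.*

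For example, for dominant integral $\lambda$ the module $W(\lambda,\{\theta\})$ has length $11$, $16$ and $23$ in types $A_2$, $B_2$ and $G_2$.

To our knowledge, Theorems A–C are new outside the cases listed in §1.2 and the case of twisted Verma modules. We do not determine the composition factors of $W(\lambda,S)$ for general $S$ with $|S|\ge2$.

Section 2 uses localization methods that go back to Deodhar [De] and Mathieu [Ma]. Section 4 adapts the usual geometric proof of Vogan's semisimplicity conjecture. The main new step is the computation of an $\operatorname{Ext}^2$-group in Section 5. Standard facts about category $\mathcal O$ are in [H].

## 2. Twisting along one root

Fix a root $\gamma$ and drop it from the notation. The vectors killed by a power of a given root vector form a $\mathfrak g$-submodule. So a root vector acts on a simple module either injectively or locally nilpotently.

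Let $Z(M)=Z_\gamma(M)$ be the largest $\gamma$-finite submodule of $TM$. The operator $f$ is locally nilpotent and surjective on $TM$. It is not surjective on any nonzero sum of finite-dimensional $\mathfrak s$-modules. Hence
$$TM\text{ has no nonzero $\gamma$-finite quotient.}\tag{3}$$

**Lemma 1.** *If $f$ is locally nilpotent on $A$ and injective on $M$, then*
$$\operatorname{Ext}^i(A,TM)\cong\operatorname{Ext}^{i+1}(A,M)\qquad(i\ge0),$$
*naturally in $A$.*

*Proof.* Localization is an exact left adjoint of the exact restriction functor from weight $U(\mathfrak g)_f$-modules. Since $A_f=0$, we get $\operatorname{Ext}^i(A,M_f)=0$ for all $i$. Now use the sequence $0\to M\to M_f\to TM\to0$. ∎

**Lemma 2.** *Let $e$ be locally nilpotent on $M$.*

* *(a) Suppose no eigenvalue of $h$ on $M$ is an integer. Then $f$ is injective on $M$, and $TM$ is semisimple over $\mathfrak s$. The map $N\mapsto TN$ is a bijection from the submodules of $M$ to those of $TM$.*
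* *(b) Suppose $h$ has integer eigenvalues and $f$ is injective on $M$. Then there is an exact sequence $0\to Z(M)\to TM\to{}^sM$.*
* *(c) In case (b), suppose some $v\in M\setminus fM$ satisfies $ev=0$ and $hv=av$ with $a\le-2$. Then $Z(M)\ne0$.*

*Proof.* If $ev=0$ and $hv=av$, then in $M_f$ we have
$$ef^kv=k(a-k+1)f^{k-1}v\qquad(k\in\mathbb Z).\tag{4}$$
Taking $k=a+1$ proves (c).

(a) As an $\mathfrak s$-module, $M=\bigoplus_{a\notin\mathbb Z}E_a\otimes V_a$, where $V_a$ is the simple Verma module of highest weight $a$. By (4), the $TV_a$ are simple and pairwise non-isomorphic. So $N\mapsto TN$ is a bijection on $\mathfrak s$-submodules.

If $N$ is $\mathfrak g$-stable, so is $TN$. Conversely, if $TN$ is $\mathfrak g$-stable, so is $Y=M+N_f\subset M_f$. Since $\operatorname{ad}f$ is nilpotent on $\mathfrak g$, the space $\bigcap_{k\ge0} f^kY=N_f$ is $\mathfrak g$-stable too. Hence so is $N=M\cap N_f$.

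(b) Define
$$\Theta(y)=\exp(y^{-1}f)\,y^h\exp(-y^{-1}e):M\to M((y^{-1})).$$
In $SL_2$ the same product equals $\dot s\exp(-yf)$, with $\dot s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Commuting through the three factors therefore gives
$$\Theta'(y)=-\Theta(y)f,\qquad \Theta(y)\,e^{y\operatorname{ad}f}(b)=(\operatorname{Ad}\dot s)(b)\,\Theta(y)\quad(b\in\mathfrak g).$$
Put
$$r(f^{-n-1}v)=\operatorname{Res}_y\frac{y^n}{n!}\,\Theta(y)v\qquad(v\in M,\ n\ge0).$$
By the first identity and integration by parts, $r:M_f\to M$ is well defined and vanishes on $M$. The second identity, together with
$$bf^{-n-1}=\sum_{k\ge0}\binom{n+k}{k}f^{-n-1-k}(\operatorname{ad}f)^k(b),$$
gives $r\circ b=(\operatorname{Ad}\dot s)(b)\circ r$. So $r$ induces a homomorphism $TM\to{}^sM$. It kills $Z(M)$, because $e$ is injective on ${}^sM$.

It remains to show that $e$ is locally nilpotent on $\ker r$. The map $r$ is natural in the $\mathfrak s$-module $M$. We may therefore replace $M$ by a finitely generated $\mathfrak s$-submodule, which has a finite Verma flag because $f$ is injective. For a highest vector $v\in V_a$ and large $n$,
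$$r(f^{-n-1}v)=\frac{f^{n+a+1}v}{n!\,(n+a+1)!}\ne0.$$
By induction on the length of the flag, $r$ is injective on all $h$-eigenspaces of $M_f$ with large eigenvalue. The claim follows. ∎

## 3. Proof of Theorem A

An inversion set is closed under those sums that are roots. If $S'\subset S$ are inversion sets, they are joined by a chain of inversion sets that adds one root at a time. The root added to a member $S''$ of the chain is simple in $\Phi^+_{S''}$. These are standard properties of the weak order.

**Lemma 3.** *Let $S'$ and $S=S'\sqcup\{\beta\}$ be inversion sets. Then $f_\beta$ is injective on $W(\lambda,S')$, and $T_\beta W(\lambda,S')\cong W(\lambda,S)$.*

*Proof.* As an $\mathcal A$-module, $W(\lambda,S)$ is the local cohomology of the structure sheaf of $\bar N$ along the closed subgroup $\bar N_S=\exp\big(\sum_{\gamma\in S}\mathfrak g_{-\gamma}\big)$. This description does not depend on coordinates.

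Use the coordinates $\prod_\gamma\exp(y_\gamma f_\gamma)$, with the factor for $\beta$ on the left. Then $\bar N_{S'}$ and $\bar N_S$ are coordinate subspaces, and $f_\beta$ acts as $-\partial$, where $\partial=\partial/\partial y_\beta$. The two modules are $\mathbb C[\partial]\otimes Y$ and $\mathbb C[y_\beta]\otimes Y$ with the same $Y$. Finally, $\mathbb C[\partial^{\pm1}]/\mathbb C[\partial]\cong\mathbb C[y_\beta]$ over the first Weyl algebra. ∎

Let $W_{\mathfrak k}(\nu,S)$ be the analogous module for $\mathfrak k$. By Lemma 3 it has central character $\chi_\nu$. Its $\eta$-weight space has dimension $q(\nu+\langle S\rangle-\eta)$.

**Lemma 4.** *As a $\mathfrak k$-module, $W(\lambda,S)$ has an exhaustive ascending filtration in which $W_{\mathfrak k}(\nu,S)$ occurs exactly $p(\lambda-\nu)$ times as a quotient. In particular, $e_\gamma$ is locally nilpotent on it for $\gamma\in\Phi_S^+$.*

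*Proof.* By the PBW theorem, $M(\lambda)$ has a $U(\bar{\mathfrak n}\cap\mathfrak k)$-basis with $p(\lambda-\nu)$ vectors of weight $\nu$. Order the basis by the height of $\lambda-\nu$. Its initial segments generate the required filtration for $S=\emptyset$.

Twisting along a root of $\Phi$ commutes with restriction to $\mathfrak k$ and with direct limits. It is exact on short exact sequences of modules on which the root vector is injective. Now apply Lemma 3 to $\mathfrak g$ and to $\mathfrak k$, along a chain from $\emptyset$ to $S$. ∎

### Part 1

The dimension formula follows from Lemma 4. The sum is finite, because only finitely many $\nu$ satisfy $\chi_\nu=\chi$.

For finite length we use the following facts from [BB1, BB2]. Each central character is attached to a sheaf $\mathcal D$ of twisted differential operators on $X$ with three properties:

* quasi-coherent $\mathcal D$-modules have no higher cohomology;
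* $H^0(X,-)$ takes simple modules to simple modules or zero;
* every simple $\mathfrak g$-module with that central character arises in this way.

For any other twist, the intertwining functors identify the cohomology of a holonomic module with that of a holonomic complex over such a $\mathcal D$. So the global sections of a holonomic module have finite length, for every twist. This applies to $W(\lambda,S)$, which is the space of sections of the direct image of a holonomic module on the big cell.

If $S=\emptyset$, the module is a Verma module and is cyclic. If $S\ne\emptyset$, it has no nonzero finite-dimensional quotient, by (3) and Lemma 3. Its top is then a finite sum of infinite-dimensional simple modules, so it is cyclic by the Jacobson density theorem. A lift of a generator of the top generates the module.

### Part 2

Let $S_0=S\cap\Phi_0$. There is an element $w$ of the Weyl group of $\Phi_0$ with $\Phi_S^+\cap\Phi_0=w(\Phi_0\cap\Delta^+)$. Then
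$$\Psi=w\Delta^+=(\Delta^+\setminus S_0)\cup(-S_0).$$
So $S_0$ is an inversion set, and $W(\lambda,S_0)$ has the character of the $\Psi$-Verma module with highest weight $\lambda+\rho-w\rho$. This proves the first assertion.

For the second we use the following fact:
$$\text{if }\beta\in\Phi^+\setminus\Phi_0,\text{ there is }\gamma\in\Delta^+\setminus\Phi\text{ with }s_\beta\gamma<0.\tag{5}$$
To see this, take a reduced expression $s_\beta=s_{\delta_1}\cdots s_{\delta_l}$. The inversions of $s_\beta$ are $\delta_1,\ s_{\delta_1}\delta_2,\dots$. If they all lie in $\Phi$, then by induction every $\delta_i$ does, so $\beta\in\Phi_0$.

Now let $\beta\in S\setminus\Phi_0$, and take $\gamma$ as in (5). Put $\gamma'=-s_\beta\gamma\in\Delta^+\setminus\Phi$. Then $\gamma+\gamma'=n\beta$ with $n>0$. Multiplication by the non-constant monomial $x_\beta^n\partial_\gamma\partial_{\gamma'}$ preserves each weight space, so every nonzero weight space is infinite-dimensional.

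### Part 3: sufficiency

The conditions give $(\lambda+\rho)(h_\gamma)\notin\mathbb Z_{>0}$ for all $\gamma\in\Psi$. So $W(\lambda,S_0)$ has the character of a simple Verma module, and is simple. Along a chain from $S_0$ to $S$, Lemmas 3, 4 and 2(a) show that each step preserves simplicity.

### Part 3: necessity

Suppose that $W(\lambda,S)$ is simple and that the condition fails at $\beta\in\Delta^+$. In particular $n_\beta\in\mathbb Z$.

*Reduction to the case where $\pm\beta$ are the only integral roots.* Choose $\xi\in\mathfrak h^*$ vanishing on $h_\beta$ and on no other positive coroot. Let $R=\mathbb C[z]_{(z)}$, and let $W_R$ be the module $W(\lambda+z\xi,S)$ over $R$.

Lemma 4 holds over $R$ with the same proof. So each vector is killed by a product of kernels of $R$-algebra maps $R\otimes\Gamma\to R$. Two such kernels are comaximal if the maps differ modulo $z$. The Chinese remainder theorem gives a decomposition $W_R=\bigoplus_\chi W_{R,\chi}$ over the characters of $\Gamma$. Each summand is free of finite rank, and each projection acts on any given vector as an element of $R\otimes\Gamma$.

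Let $Y$ be a finite sum of these summands, with projection $\mathrm{pr}$. Consider the map
$$R\otimes U(\mathfrak g)\to\operatorname{End}_R(Y),\qquad b\mapsto \mathrm{pr}\circ b|_Y.$$
It is surjective modulo $z$ by the density theorem, and hence surjective by Nakayama's lemma. Let $\mathbb F$ be an algebraic closure of $\mathbb C(z)$. Any two vectors of $\mathbb F\otimes_RW_R$ lie in some $\mathbb F\otimes_R Y$, so $\mathbb F\otimes_RW_R$ is simple.

The fields $\mathbb F$ and $\mathbb C$ are isomorphic, and the construction is defined over $\mathbb Q$. We may therefore replace $\lambda$ by $\lambda+z\xi$. This leaves $n_\beta$ unchanged and makes every other $n_\gamma$ with $\gamma>0$ non-integral.

*The case $\beta\notin S$.* Here $n_\beta>0$, so $M(\lambda)$ is reducible. By Lemma 2(a), so is $W(\lambda,S)$. This is a contradiction.

*The case $\beta\in S$.* Let $\rho_{\mathfrak k}$ be the half-sum of $\Phi^+$, and let $\bullet$ be the corresponding dot action. There is a weight $\nu$ with
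$$p(\lambda-\nu)>0,\qquad p(\lambda-s_\beta\bullet\nu)=0,\qquad(\nu+\rho_{\mathfrak k})(h_\beta)\in\mathbb Z_{<0}.$$
If $\beta\in\Phi_0$, take $\nu=\lambda$; here $n_\beta<0$ and $\rho_{\mathfrak k}(h_\beta)=\rho(h_\beta)$. Otherwise take $\nu=\lambda-k\gamma$, with $\gamma$ as in (5) and $k$ large.

In a chain from $\emptyset$ to $S$, let $S'$ be the set to which $\beta$ is added. Let $Y$ be the $\mathfrak k$-direct summand of $W(\lambda,S')$ with generalized central character $\chi_\nu$. The integral Weyl group of $\lambda$ is $\{1,s_\beta\}$. So by Lemma 4, $Y$ is nonzero and is filtered by copies of $W_{\mathfrak k}(\nu,S')$ alone.

Thus $\nu'=\nu+\langle S'\rangle$ is a weight of $Y$, and $\nu'+\beta$ is not. Since $\beta$ is simple in $\Phi^+_{S'}$,
$$\nu'(h_\beta)=(\nu+\rho_{\mathfrak k})(h_\beta)-1\le-2.$$
Apply Lemma 2(c) to a nonzero vector of $Y_{\nu'}$. It shows that $W(\lambda,S'\cup\{\beta\})$ has a nonzero $\beta$-finite submodule, which is proper by (3). The remaining steps of the chain preserve reducibility, by Lemma 2(a). This contradiction completes the proof of Theorem A. ∎

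## 4. Semisimplicity

We use the decomposition theorem in the following form [Mo, §19.4]. *Under a projective morphism of smooth complex algebraic varieties, every cohomology module of the direct image of a semisimple holonomic D-module is semisimple.*

**Proposition 5.** *Let $L=L(\lambda)$ be not $\alpha$-finite, with $\lambda(h_\alpha)\in\mathbb Z$. Then $Z_\alpha(L)$ is semisimple of finite length.*

*Proof.* Take $G$ simply connected, and let $K=SL_2\to G$ integrate $\mathfrak s=\mathfrak s_\alpha$. Let $H\subset B_K\subset K$ have Lie algebras $\mathbb Ch_\alpha$ and $\mathbb Ch_\alpha+\mathbb Ce_\alpha$.

Let $\mathcal Z^i$ be the derived Zuckerman functors from $(\mathfrak g,H)$-modules to $(\mathfrak g,K)$-modules. By the formula of Duflo and Vergne [DV],
$$\mathcal Z^i(M)=H^i(\mathfrak s,H;\mathbb C[K]\otimes M),$$
where $b\in\mathfrak g$ acts by $(b\varphi)(k)=(\operatorname{Ad}k^{-1})(b)\,\varphi(k)$. The multiplicity space of a $K$-type $V$ in this module is $\operatorname{Ext}^i_{\mathfrak s,H}(V,M)$. It vanishes for $M=L_{f_\alpha}$, by the proof of Lemma 1 applied to $\mathfrak s$. Hence
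$$Z_\alpha(L)=\mathcal Z^0(T_\alpha L)\cong\mathcal Z^1(L).$$

We now localize this functor, as in [MP] and [Ki, §6]. Take $\mathcal D$ as in Section 3, and write $L=H^0(X,\mathcal L)$ with $\mathcal L$ simple. As a quotient of the localization of $L$, the sheaf $\mathcal L$ is equivariant for $B_K$ and for the unipotent radical of $B$. In particular it is holonomic.

Pull $\mathcal L$ back along $K\times X\to X$, $(k,x)\mapsto k^{-1}x$. This map is isomorphic to a projection with connected fibre, so the result is a simple holonomic $\mathcal D_K\boxtimes\mathcal D$-module. It is equivariant for right translation by $B_K$. It therefore descends to a simple holonomic module $\mathcal N$ on $K/B_K\times X=\mathbb P^1\times X$.

Let $\mathcal N'$ be the pullback of $\mathcal N$ to $K/H\times X$. Since $K/H$ is affine, the direct image of $\mathcal N'$ on $X$ is computed by its relative de Rham complex. The global sections of that complex form the complex $C^\bullet(\mathfrak s,H;\mathbb C[K]\otimes L)$, with the $\mathfrak g$-action above.

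The map $K/H\to\mathbb P^1$ is an $\mathbb A^1$-bundle, so $\mathcal N'$ and $\mathcal N$ have the same de Rham cohomology relative to $X$. With $\pi:\mathbb P^1\times X\to X$ the projection, we obtain
$$\mathcal Z^1(L)\cong H^0(X,\mathcal H^0\pi_+\mathcal N).$$

To remove the twist, pull back along $G\to X$. Since $B$ is connected, this identifies twisted modules with a full subcategory of ordinary D-modules that is closed under submodules. The pullback commutes with $\pi_+$. The decomposition theorem for $\mathbb P^1\times G\to G$ now shows that the holonomic module $\mathcal H^0\pi_+\mathcal N$ is semisimple. Its global sections are therefore semisimple of finite length. ∎

## 5. Proof of Theorem B

The non-integral case is Lemma 2(a). Assume $\lambda(h_\alpha)\in\mathbb Z$, and write $Z(L)=Z_\alpha(L)$.

We have $T_\alpha L\neq0$, because $f_\alpha$ is injective but not surjective on $L$. By (3), the map $T_\alpha L\to{}^tL$ of Lemma 2(b) is nonzero, so it is onto. This gives (1). By (3) again, $Z(L)$ is the only maximal submodule. It is semisimple of finite length by Proposition 5.

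By Lemma 1, a simple $\alpha$-finite module $A$ occurs in $Z(L)$ with multiplicity
$$\dim\operatorname{Hom}(A,T_\alpha L)=\dim\operatorname{Ext}^1(A,L).\tag{6}$$

If $\gamma$ is simple in $\Psi$ and $L\in\mathcal O(\Psi)$, then $T_\gamma L\in\mathcal O(s_\gamma\Psi)$. This follows from Theorem A(2), Lemma 3 and the right exactness of $T_\gamma$.

If $L$ is not essential, this applies to $\gamma=\alpha$ and $\Psi=\Psi_m$. The summands of $Z(L)$ are then $\alpha$-finite objects of $\mathcal O(t\Psi_m)$, so they lie in $\mathcal O(\Psi_m)$. Now (6) proves part 1.

For the essential case we need one fact about roots.

**Lemma 6.** *For $1\le i\le m$ and $0\le j\le m$ we have $-t\beta_i\in\Psi_j$. Consequently $f_{\beta_i}$ is locally nilpotent on ${}^tA$ for every $A\in\mathcal O(\Psi_j)$.*

*Proof.* Put $C_j=\{\gamma\in\Psi_j:(\gamma,\alpha)>0\}$, so that $C_j=C_{j-1}\setminus\{\beta_j\}$. The root $-t\beta_i=\beta_i(h_\alpha)\alpha-\beta_i$ has a positive coefficient at some $\Psi_{i-1}$-simple root other than $\beta_i$. It also has positive inner product with $\alpha$. So it lies in $C_i$.

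If it did not lie in $C_m$, it would equal $\beta_k$ for some $k>i$. Then $\beta_i=-t\beta_k\in C_k\subset C_i$, which is false. Hence $-t\beta_i\in C_m\subset C_j$. ∎

Let $L$ be essential. Put $\beta=\beta(L)=\beta_j$ and $N=T_\beta L\in\mathcal O(\Psi_j)$. Let $F=F(L)$ be the submodule of $N$ on which $f_\alpha$ is locally nilpotent. Since $\alpha\in\Psi_j$, this is the largest $\alpha$-finite submodule of $N$.

### Step 1: $Z(L)=F\oplus D$ with $D\neq0$

Let $A$ be any module on which both $f_\alpha$ and $f_\beta$ are locally nilpotent. Lemma 1 gives natural isomorphisms
$$\operatorname{Hom}(A,T_\alpha L)\cong\operatorname{Ext}^1(A,L)\cong\operatorname{Hom}(A,N).$$
By Yoneda's lemma, the submodule of $T_\alpha L$ on which $f_\beta$ is locally nilpotent is isomorphic to $F$. It is $\alpha$-finite, so it lies in $Z(L)$. Thus $F$ is semisimple, and $Z(L)=F\oplus D$, where $f_\beta$ is injective on $D=D(L)$.

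By Lemma 6, $f_\beta$ is locally nilpotent on ${}^tL$. If $D$ were zero, (1) would make $f_\beta$ locally nilpotent on all of $T_\alpha L$. Then $T_\alpha L\cong F$, contrary to (3).

### Step 2: an $\operatorname{Ext}^2$-group

Let $L'$ be another essential module, possibly equal to $L$, with associated objects $\beta',N',F',D'$. We claim that
$$\operatorname{Ext}^2({}^tL',L)\cong\operatorname{Hom}(F,F').\tag{7}$$

Let $\vee$ be the usual duality on modules with finite-dimensional weight spaces. These modules are closed under extensions, so $\vee$ reverses their $\operatorname{Ext}^1$-groups. It preserves each $\mathcal O(\Psi)$ and fixes its simple objects. Therefore
$$
\begin{aligned}
\operatorname{Ext}^2({}^tL',L)&\cong\operatorname{Ext}^1({}^tL',N)&&\text{by Lemmas 1 and 6 for }\beta,\\
&\cong\operatorname{Ext}^1(N^\vee,{}^tL')&&\text{by duality},\\
&\cong\operatorname{Ext}^1({}^t(N^\vee),L')&&\text{by twisting with }t,\\
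&\cong\operatorname{Hom}({}^t(N^\vee),N')&&\text{by Lemmas 1 and 6 for }\beta'.
\end{aligned}
$$

Now $f_\alpha$ is locally nilpotent on ${}^t(N^\vee)$, and $e_\alpha$ is locally nilpotent on $N'$. So the image of any homomorphism between them is $\alpha$-finite and lies in $F'$.

The largest $\alpha$-finite quotient of ${}^t(N^\vee)$ is ${}^t(F^\vee)$. This is isomorphic to $F$, because $F$ is a finite direct sum of $\alpha$-finite simple highest weight modules. This proves (7).

### Step 3: the $D(L)$ are simple and distinct

By (3), $\operatorname{Hom}(T_\alpha L',Z(L))=0$. So the sequence (1) for $L'$ gives an injection
$$\operatorname{Hom}(Z(L'),Z(L))\hookrightarrow\operatorname{Ext}^1({}^tL',Z(L)).$$
The sequence (1) for $L$ gives an exact sequence
$$\operatorname{Hom}({}^tL',{}^tL)\to\operatorname{Ext}^1({}^tL',Z(L))\to\operatorname{Ext}^1({}^tL',T_\alpha L).$$
By Lemma 1 for $\alpha$, the last term is $\operatorname{Ext}^2({}^tL',L)$. Using (7) and the semisimplicity of $F$ and $F'$, we obtain
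$$\dim\operatorname{Hom}(F'\oplus D',F\oplus D)\le\delta_{L,L'}+\dim\operatorname{Hom}(F',F).$$
All these dimensions are finite, so
$$\dim\operatorname{Hom}(D',D)+\dim\operatorname{Hom}(D',F)+\dim\operatorname{Hom}(F',D)\le\delta_{L,L'}.\tag{8}$$

For $L'=L$, this shows that the nonzero semisimple module $D$ is simple and does not occur in $F$. For $L'\not\cong L$, it shows that $D\not\cong D'$ and that $D$ does not occur in $F'$.

### Step 4: identification of $F$

An $\alpha$-finite simple module $A\in\mathcal O(\Psi_{j-1})$ satisfies $A\cong{}^tA$, so it is $\beta$-finite by Lemma 6. Conversely, a $\beta$-finite summand of $F\in\mathcal O(\Psi_j)$ lies in $\mathcal O(\Psi_{j-1})$. By (6), $E(L)$ is therefore the sum of the $\beta$-finite simple summands of $F$.

Suppose $F$ has a simple summand $A$ that is not $\beta$-finite. If $\lambda(h_\beta)\notin\mathbb Z$, then $N$ is simple, so $N=A$. If $\lambda(h_\beta)\in\mathbb Z$, then $Z_\beta(L)$ is the unique maximal submodule of $N$ and does not contain $A$, so again $N=A$. Hence $F\cong E(L)$ unless $N$ is $\alpha$-finite, in which case $F=N$.

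It remains to show that $N$ cannot be $\alpha$-finite when $\lambda(h_\beta)\in\mathbb Z$. Suppose it is. By translation out of the walls, there is a finite-dimensional module $V$ such that $L\otimes V$ has a simple quotient $L_1$ with regular central character. Since $L$ embeds in $L_1\otimes V^*$, the same root vectors are locally nilpotent on $L$ and on $L_1$. So $L_1$ is essential and $\beta(L_1)=\beta$.

The module $T_\beta L_1$ is a quotient of $T_\beta(L\otimes V)\cong N\otimes V$, so it is $\alpha$-finite. It thus equals $F(L_1)$ and is semisimple. By (3), $Z_\beta(L_1)=0$.

On the other hand, consider the $\Psi_{j-1}$-highest vector of $L_1$. Its $h_\beta$-eigenvalue is a negative integer, and by regularity it is not $-1$. Lemma 2(c) gives $Z_\beta(L_1)\ne0$, a contradiction. This proves parts 2 and 3.

### Step 5: general $M$

Localization is exact. For a simple $L\in\mathcal O$, the module $L_{f_\alpha}$ is zero if $L$ is $\alpha$-finite, and otherwise has class $[L]+[T_\alpha L]$. Subtracting $[M]$ from $[M_{f_\alpha}]$ gives (2).

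The operator $f_{\beta(L)}$ is injective on $D(L)$. It is locally nilpotent on every ${}^tL'$ with $L'\in\mathcal O$, including the $\alpha$-finite $L'$, and on every object of $\mathcal O(\Psi_m)$. Also, $h_\alpha$ has integer eigenvalues on $D(L)$. Together with (8), this shows that $D(L)$ occurs in (2) only through $[T_\alpha L]$, and there exactly once. So $[T_\alpha M:D(L)]=[M:L]$. ∎

**Remark (characters).** Put $d(\eta)=\dim L_\eta-\dim L_{\eta+\alpha}$. The finite-dimensional simple $(\mathfrak h+\mathfrak s_\alpha)$-module with highest weight $\nu$ occurs in $Z(L)$ with multiplicity
$$d(t\nu-\alpha)-d(\nu).$$
Indeed, in each term of (1), $f_\alpha$ maps the weight space $t\nu$ onto the weight space $t\nu-\alpha$. So the three kernels form a short exact sequence, and the last two have dimensions $d(t\nu-\alpha)$ and $d(\nu)$. Subtracting the contribution of $F(L)$ gives all $\Gamma_\alpha$-multiplicities of $D(L)$.

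## 6. Proof of Theorem C, and generalized Verma modules

For $I\subset I_\lambda$, let $M_I(\lambda)$ be the generalized Verma module. Put $\Delta_I=\Delta\cap\mathbb ZI$.

**Lemma 7.** *Let $\alpha\in\Delta^+\setminus\mathcal W_I\Pi$. Let $M$ be either $M_I(\lambda)$, or $L(\lambda)$ with $\lambda$ integral and $I=I_\lambda$. Then $T_\alpha M$ has an infinite-dimensional weight space.*

*Proof.* Twisting by $\mathcal W_I$ fixes $M$, so we may assume $(\alpha,\delta)\le0$ for all $\delta\in I$. Choose $\beta\in\Pi$ with $(\alpha,\beta)>0$, and put $\beta'=-s_\alpha\beta$. Then $\alpha,\beta,\beta'$ are distinct positive roots, and $\beta+\beta'=n\alpha$ with $n>0$. All three have positive inner product with $\alpha$, so they lie outside $\Delta_I$.

It suffices to find a subalgebra $\bar{\mathfrak u}$ containing $f_\alpha,f_\beta,f_{\beta'}$ and a weight vector $v\in M$ with zero annihilator in $U(\bar{\mathfrak u})$. The vectors
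$$f_\alpha^{-nk}f_\beta^kf_{\beta'}^kv\qquad(k\ge0)$$
are then linearly independent in one weight space of $M_{f_\alpha}$, while $M$ has finite-dimensional weight spaces. For $M_I(\lambda)$, take the opposite nilradical and the highest vector.

For $L(\lambda)$, let $\mathfrak g'$ be the simple subalgebra of rank two with roots $\Delta\cap(\mathbb Q\alpha+\mathbb Q\beta)$. The $(\mathfrak g'+\mathfrak h)$-module generated by the highest vector contains a simple highest weight submodule $L'$. The root vectors of $\mathfrak g'$ that are injective on $L'$ span the opposite nilradical $\bar{\mathfrak u}$ of a parabolic subalgebra of $\mathfrak g'$. It contains $f_\alpha,f_\beta,f_{\beta'}$, and $L'$ is generated over $U(\bar{\mathfrak u})$ by finitely many weight vectors.

We claim that $\operatorname{GKdim}L'=\dim\bar{\mathfrak u}$. If the parabolic is a Borel subalgebra, then $L'$ is an antidominant Verma module and the claim is clear. Otherwise $2\dim\bar{\mathfrak u}$ is the dimension of the subregular nilpotent orbit. For an infinite-dimensional simple module with integral highest weight, $2\operatorname{GKdim}$ is the dimension of a nonzero special nilpotent orbit [J, Ch. 10; BV]. In types $A_2$, $B_2$ and $G_2$ these are the regular and subregular orbits. This proves the claim.

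A proper quotient of the left module $U(\bar{\mathfrak u})$ has smaller Gelfand–Kirillov dimension. So one of the generators of $L'$ has zero annihilator. ∎

*Proof of Theorem C.* The Kazhdan–Lusztig theorem [H, Ch. 8] gives
$$[M(w\cdot\lambda_0):L_x]=P_{w_0w,w_0x}(1),\qquad \dim\operatorname{Ext}^1(L_x,L_y)=\mu(x,y).$$
The module $L_x$ is $\alpha$-finite exactly when $\operatorname{supp}\alpha\subset I(x)$. By (2), it remains to compute $[T_\alpha L_x]$ for the other $x$.

Since ${}^{u_x}L_x\cong L_x$, we have $Z_\alpha(L_x)\cong{}^{u_x}Z_{\alpha_x}(L_x)$. Apply Theorem B to the root $\alpha_x$. If $\alpha_x$ is simple, then $L_x$ is not essential. If $\alpha_x$ is not simple, minimality of its height forces $\beta_1\notin I(x)$, so $L_x$ is essential. In both cases $\Psi(L_x)=\Delta^+$. This gives the formula for $c_x$, with $D_x$ zero or simple respectively.

By Lemma 7, each nonzero $D_x$ has an infinite-dimensional weight space. Now apply Theorem B to $\alpha$ itself. The modules $E(L)$ and $F(L)$ have finite-dimensional weight spaces, so $L_x$ is essential and $D_x\cong D(L_x)$. These modules are pairwise non-isomorphic by Theorem B(3). ∎

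The last result confirms the generic simplicity expected in [FK2], and describes exactly when it fails for the roots outside $\mathcal W_I\Pi$.

**Corollary.** *Let $\alpha\in\Delta^+\setminus\Delta_I$.*

1. *If $\lambda(h_\alpha)\notin\mathbb Z$, then $\Gamma_\alpha$ is diagonalizable on $T_\alpha M_I(\lambda)$, and this module is simple if and only if $M_I(\lambda)$ is simple.*
2. *If $\lambda(h_\alpha)\in\mathbb Z$ and $\alpha\notin\mathcal W_I\Pi$, then $T_\alpha M_I(\lambda)$ is not simple.*

*Proof.* Part 1 is Lemma 2(a). In part 2, Lemma 7 shows that the map $T_\alpha M_I(\lambda)\to{}^tM_I(\lambda)$ of Lemma 2(b) has a nonzero kernel. The kernel is proper by (3). ∎
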